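\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\wvec}{\boldsymbol{w}}
\newcommand{\vvec}{\boldsymbol{v}}
\newcommand{\kvec}{\boldsymbol{k}}
\newcommand{\jvec}{\boldsymbol{j}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

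\begin{document}

\title[A short proof of mixing and ideal dynamo for randomized ABC flows]
{A short proof of exponential mixing and ideal dynamo action\\ for randomized ABC flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q49, 37A25, 76F25, 76W05}
\keywords{ABC flows, exponential mixing, spectral gap, uncertainty principle, ideal dynamo}

\begin{abstract}
Coti Zelati and Navarro-Fern\'andez proved that a randomized ABC flow on the
three-torus mixes passive scalars exponentially fast, uniformly in the diffusivity,
and that it is an ideal kinematic dynamo. We give short, self-contained proofs of both
theorems, valid for every amplitude. Mixing comes from an $L^2$ spectral gap for the
separation of two particles, which we deduce from an elementary uncertainty principle.
Dynamo action comes from the subharmonicity of the logarithm. Neither Harris' theorem
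nor Furstenberg's criterion is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A velocity field with very few Fourier modes can have very complicated trajectories.
The standard example on $\T^3=\R^3/(2\pi\Z)^3$ is the Arnold--Beltrami--Childress
(ABC) family \cite{Arnold,Childress},
\[
\A\,(\sin z,\cos z,0)+\B\,(0,\sin x,\cos x)+\C\,(\cos y,0,\sin y),
\qquad \xvec=(x,y,z)\in\T^3 .
\]
Coti Zelati and Navarro-Fern\'andez \cite{CZNF} let the three summands act in turn,
with random amplitudes and phases. They showed that the resulting flow mixes scalars
and stretches magnetic fields at exponential rates. The purpose of this note is to
prove their two theorems by elementary means.

Throughout, tori carry the Lebesgue measure of total mass one, and scalar functions
may be complex valued. We write $e_{\kvec}(\xvec)=\e^{i\kvec\cdot\xvec}$ and
$\Z^3_0=\Z^3\setminus\{0\}$.

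\subsection{Mixing of passive scalars}

A mean-free scalar $\rho$ with diffusivity $\kappa\geq0$, carried by a divergence-free
field $u$, obeys
\begin{equation}\label{eq:ad}
\partial_t\rho+u\cdot\nabla\rho=\kappa\Delta\rho,\qquad \rho(0)=\rho_0 .
\end{equation}
Mixing is measured by the decay of $\|\rho(t)\|_{\dot H^{-s}}$ for $s>0$, where
$\|g\|_{\dot H^r}^2=\sum_{\kvec\in\Z^3_0}|\kvec|^{2r}|\widehat g(\kvec)|^2$.

For random flows, almost sure exponential mixing is usually derived from the motion of
pairs of particles, following Dolgopyat, Kaloshin and Koralov \cite{DKK}. In
\cite{BBPS,BCZG} this motion is controlled by Harris' theorem, with a drift condition
that rests on a positive Lyapunov exponent. Cooperman, Iyer and Son \cite{CIS} showed
that the scheme is stable under small diffusion. The proof in \cite{CZNF} follows this
route. It requires controllability and small sets for three Markov chains, and a rank
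computation to apply Furstenberg's criterion.

Other arguments are available for other models. For velocities that are white in time,
Coti Zelati, Drivas and Gvalani \cite{CZDG} found an exact identity for a negative
Sobolev norm, and Luo, Tang and Zhao \cite{LTZ} proved decay of the averaged energy
spectrum through a discrete Poincar\'e-type inequality. Navarro-Fern\'andez and Seis
\cite{NFS} treated random cellular flows by hypocoercivity. Blumenthal and Cooperman
\cite{BC} gave a Fourier-based proof for alternating shears on $\T^2$, with general
profiles and phase densities, for large amplitude and $\kappa=0$.

\subsection{Dynamos in passive vectors}

In a perfect conductor moving with velocity $u$, a magnetic field solves
\begin{equation}\label{eq:induction}
\partial_tB+(u\cdot\nabla)B=(B\cdot\nabla)u,\qquad \nabla\cdot B=0,\qquad B(0)=B_0 .
\end{equation}
One calls $u$ an \emph{ideal dynamo} if some solution grows exponentially. In
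\cite{CZNF}, growth for each nonzero datum is obtained from the ergodicity of the
projective chain, the positivity of the top Lyapunov exponent and a multiplicative
ergodic theorem. A deterministic Lipschitz field for which all nonzero data grow was
later constructed in \cite{NF}. We do not consider positive resistivity; see
\cite{CZSV,Rowan} for recent fast dynamos on $\T^3$.

\subsection{The Lagrangian picture and main results}

Fix $U>0$. Let $\A_n,\B_n,\C_n$ be uniform on $[-U,U]$ and let
$\alpha_n,\beta_n,\gamma_n$ be uniform on $[0,2\pi)$, for $n\geq0$. All these
variables are independent, and $\underline\omega$ denotes the whole collection. The
randomized ABC field of \cite{CZNF} is
\begin{equation}\label{eq:u}
u(t,\xvec)=
\begin{cases}
\A_n\,(\sin(z+\alpha_n),\ \cos(z+\alpha_n),\ 0), & t\in[3n,3n+1),\\
\B_n\,(0,\ \sin(x+\beta_n),\ \cos(x+\beta_n)), & t\in[3n+1,3n+2),\\
\C_n\,(\cos(y+\gamma_n),\ 0,\ \sin(y+\gamma_n)), & t\in[3n+2,3n+3).
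\end{cases}
\end{equation}
Given a standard Brownian motion $W$ in $\R^3$, independent of $\underline\omega$,
define the flow by
\begin{equation}\label{eq:sde}
\mathrm{d}\phi_t(\xvec)=u(t,\phi_t(\xvec))\dd t+\sqrt{2\kappa}\dd W_t,
\qquad \phi_0(\xvec)=\xvec .
\end{equation}
We write $\EX$ for the expectation over all the randomness and $\EX_W$ for the
expectation over $W$ alone. The solution of \eqref{eq:ad} is represented by
\begin{equation}\label{eq:FK}
\int_{\T^3}\rho(t)\,h\dd\xvec=\EX_W\int_{\T^3}\rho_0(\xvec)\,h(\phi_t(\xvec))\dd\xvec ,
\qquad h\in L^2(\T^3).
\end{equation}
The first result is \cite[Theorem 1]{CZNF}.

\begin{theorem}\label{thm:mixing}
Let $U,q,s>0$.
\begin{enumerate}
\item[(i)] For any $\kappa_0>0$ there are deterministic constants
$\lambda_s,\overline D_q>0$, depending only on $U,q,s,\kappa_0$, with the following
property. For each $\kappa\in[0,\kappa_0]$ there is a random constant
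$\widehat D_\kappa=\widehat D_\kappa(\underline\omega,W)\geq0$ with
$\EX\widehat D_\kappa^{\,q}\leq\overline D_q$ such that, almost surely,
\begin{equation}\label{eq:main}
\left|\int_{\T^3}g(\xvec)\,h(\phi_t(\xvec))\dd\xvec\right|
\leq\widehat D_\kappa\,\e^{-\lambda_st}\,\|g\|_{\dot H^s}\|h\|_{\dot H^s}
\end{equation}
for all $t\geq0$ and all mean-free $g,h\in H^s(\T^3)$.
\item[(ii)] If the integral in \eqref{eq:main} is averaged over $W$, the same statement
holds for all $\kappa\in[0,\infty)$. In this case $\widehat D_\kappa$ does not depend
on $W$, and $\lambda_s,\overline D_q$ depend only on $U,q,s$.
\end{enumerate}
\end{theorem}

In \cite{CZNF} the diffusivity is introduced as a parameter in $[0,1]$, and the
statement does not display the role of $W$. Parts (i) and (ii) cover the pathwise and
the averaged reading. Remark \ref{rem:sharp} shows that in (i) neither the dependence
on $W$ nor the upper bound on $\kappa$ can be removed. By duality, (ii) and
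\eqref{eq:FK} give mixing of the scalar.

\begin{corollary}
With the constants of Theorem \ref{thm:mixing}\,(ii), for each $\kappa\geq0$, almost
surely, every mean-free solution of \eqref{eq:ad} satisfies
$\|\rho(t)\|_{\dot H^{-s}}\leq\widehat D_\kappa\e^{-\lambda_st}\|\rho_0\|_{\dot H^s}$
for all $t\geq0$.
\end{corollary}

The second result is \cite[Theorem 2]{CZNF}.

\begin{theorem}\label{thm:dynamo}
For every $U>0$ there is a deterministic $\eta>0$ with the following property. If
$p\in[1,\infty]$ and $0\neq B_0\in L^p(\T^3)$, then there is an almost surely positive
random constant $\hat k$ such that the solution of \eqref{eq:induction} satisfies
\[
\|B(t)\|_{L^p}\geq\hat k\,\e^{\eta t}\qquad\text{for all }t\geq0 .
\]
\end{theorem}

Both proofs start from one observation: each step of \eqref{eq:u} moves the separation
$\wvec$ of two particles to a uniformly distributed point of a circle centred at
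$\wvec$. For Theorem \ref{thm:mixing} we study the associated averaging operators on
$L^2(\T^3)$. A function whose norm is almost preserved by the $\A$-step must be
concentrated where $|w_3|\,|(k_1,k_2)|$ is small, $\kvec$ being the frequency. By the
uncertainty principle, it then has little energy in the cone $|k_3|\leq|(k_1,k_2)|$.
The $\B$-step excludes the cone $|k_1|\leq|(k_2,k_3)|$ in the same way. The two cones
cover $\Z^3_0$, so there is a spectral gap. Diffusion only changes the law of the
radius of the circle, and needs no separate argument. For Theorem \ref{thm:dynamo} we
use that averaging over a circle increases $\log|\cdot|$.

Several ingredients are borrowed. Closed equations for pair correlations in
homogeneous random flows are classical in physics \cite{Kraichnan,HV}, and the passage
from pairs of particles to almost sure mixing is the idea of \cite{DKK}. The closest
precedent for our strategy is \cite{LTZ}: in Fourier variables, Proposition
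\ref{prop:gap} is a discrete-time counterpart of the decay of the energy spectrum
proved there. Playing two shears against two cones of frequencies goes back to the
expanders of Margulis and of Gabber and Galil \cite{Margulis,GG}. The uncertainty
principle is the elementary one of Donoho and Stark \cite{DS}, and the use of
subharmonicity to bound Lyapunov exponents is due to Herman \cite{Herman}. No result
of these papers is assumed below. Unlike the method of \cite{CZNF}, ours relies on the
phases being uniform, and it does not address the geometric ergodicity of the three
chains studied there.

\subsection*{Organisation of the paper}
Section \ref{sec:chain} computes the transition operators of the separation.
Section \ref{sec:mixing} proves the spectral gap and Theorem \ref{thm:mixing}.
Section \ref{sec:dynamo} proves Theorem \ref{thm:dynamo}, independently of the mixing
estimate.

\section{The separation chain and preliminary results}\label{sec:chain}

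The noise in \eqref{eq:sde} is additive, $\nabla\cdot u=0$ and $|\nabla u|\leq U$.
Hence $\phi_t$ is a volume-preserving diffeomorphism, and by Gr\"onwall's inequality
\begin{equation}\label{eq:lip}
\psi=\phi_t\circ\phi_{3n}^{-1}\quad\text{satisfies}\quad
\e^{-3U}|\vvec|\leq|D\psi\,\vvec|\leq\e^{3U}|\vvec|
\qquad\text{for } t\in[3n,3n+3],\ \vvec\in\R^3 .
\end{equation}
We denote by $L^2_0$ the mean-free subspace of $L^2(\T^3)$. The symbols $\|\cdot\|$
and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the relevant torus.

\subsection{The separation of two particles}

Set
\[
\zeta=\int_0^1\e^{i\sqrt{2\kappa}\,W^3_t}\dd t,\qquad a=|\A_0\,\zeta|\in[0,U],
\]
and let $\theta$ be uniform on $[0,2\pi)$ and independent of $a$. Define
\begin{equation}\label{eq:PA}
P_\A F(\wvec)=\EX\,F\big(\wvec+a\,|1-\e^{iw_3}|\,(\cos\theta,\sin\theta,0)\big),
\qquad\wvec\in\T^3 .
\end{equation}
Define $P_\B$ and $P_\C$ by permuting the coordinates cyclically, so that $w_1$ and
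$w_2$, respectively, take the role of $w_3$. These operators are averages of
compositions with volume-preserving shears, so they are contractions of $L^2_0$. Put
$P=P_\A P_\B P_\C$.

\begin{lemma}\label{lem:chain}
For all $\xvec,\xvec'\in\T^3$, $n\geq0$ and continuous $F$,
\[
\EX\,F\big(\phi_{3n}(\xvec)-\phi_{3n}(\xvec')\big)=P^nF(\xvec-\xvec') .
\]
\end{lemma}

\begin{proof}
Let $\wvec=\phi_t(\xvec)-\phi_t(\xvec')$. For $t\in[0,1]$ the third coordinates of the
two particles are $z+\sqrt{2\kappa}W^3_t$ and $z'+\sqrt{2\kappa}W^3_t$. Thus $w_3$ is
constant, and the total increment of $w_2+iw_1$ over this interval is
\[
\A_0\,\e^{i\alpha_0}\,(\e^{iz}-\e^{iz'})\,\zeta .
\]
Its modulus is $a|1-\e^{iw_3}|$. Given $\A_0$ and $W$, its law is invariant under
rotations, because $\alpha_0$ is uniform. So the first step has transition operator
$P_\A$. Each later step has the same form up to a cyclic permutation of the
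coordinates, and uses an amplitude, a phase and Brownian increments independent of the
past. The claim follows by successive conditioning.
\end{proof}

\subsection{A multiplier formula}

Expand $F\in L^2_0$ in the first two variables,
$F(\wvec)=\sum_{\ell\in\Z^2}F_\ell(w_3)\,\e^{i\ell\cdot(w_1,w_2)}$. Then \eqref{eq:PA}
becomes
\begin{equation}\label{eq:mult}
(P_\A F)_\ell(w_3)=m\big(|\ell|\,|1-\e^{iw_3}|\big)\,F_\ell(w_3),
\qquad m(r)=\EX\,J_0(ar),
\end{equation}
where $J_0(r)=\frac1{2\pi}\int_0^{2\pi}\e^{ir\cos\theta}\dd\theta$. Clearly
$|m|\leq1$.

\begin{lemma}\label{lem:mult}
There is $c=c(U,\kappa_0)\in(0,1)$ such that $|m(r)|^2\leq1-c$ for all $r\geq1/16$ and
all $\kappa\in[0,\kappa_0]$.
\end{lemma}

\begin{proof}
Let $\delta=\e^{-\kappa_0}/4$. We have
$\EX a\geq\EX|\A_0|\,|\EX\zeta|=\frac U2\int_0^1\e^{-\kappa t}\dd t\geq2\delta U$.
Since $a\leq U$, this gives $\Prob(a\geq\delta U)\geq\delta$. The function $J_0$ is
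continuous and tends to zero at infinity by the Riemann--Lebesgue lemma. Moreover
$|J_0(r)|<1$ for $r>0$, as $\e^{ir\cos\theta}$ is not constant in $\theta$. Therefore
$b=\sup_{r\geq\delta U/16}|J_0(r)|<1$, and $|m(r)|\leq1-\delta(1-b)$ for $r\geq1/16$.
Take $c=\delta(1-b)$.
\end{proof}

\section{Exponential mixing: proof of Theorem \ref{thm:mixing}}\label{sec:mixing}

Let $\kappa\in[0,\kappa_0]$, and let $c$ be the constant of Lemma \ref{lem:mult}.

\subsection{The spectral gap}

Let $\Pi_\A$ and $\Pi_\B$ be the Fourier projections onto the cones
\[
\{\kvec\in\Z^3_0:\ |k_3|\leq|(k_1,k_2)|\}\qquad\text{and}\qquad
\{\kvec\in\Z^3_0:\ |k_1|\leq|(k_2,k_3)|\} .
\]

\begin{lemma}[Uncertainty principle]\label{lem:up}
Let $F\in L^2_0$, and let $G$ be either $F$ or $P_\A F$. Then
\[
\|\Pi_\A G\|^2\leq\frac14\|F\|^2+\frac2c\big(\|F\|^2-\|P_\A F\|^2\big).
\]
The same holds with $\B$ in place of $\A$.
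\end{lemma}

\begin{proof}
By \eqref{eq:mult}, in both cases $|G_\ell|\leq|F_\ell|$ pointwise. Fix $\ell\neq0$,
identify $\T$ with $[-\pi,\pi)$, and split
\[
G_\ell=G_\ell\chi_I+G_\ell\chi_{I^c},\qquad I=\Big\{|w_3|\leq\frac1{8|\ell|}\Big\}.
\]
The set $I$ has normalised measure $1/(8\pi|\ell|)$. By Cauchy--Schwarz, every Fourier
coefficient of $G_\ell\chi_I$ has squared modulus at most
$\|F_\ell\|^2/(8\pi|\ell|)$. At most $3|\ell|$ integers $k_3$ satisfy
$|k_3|\leq|\ell|$, so
\[
\sum_{|k_3|\leq|\ell|}\big|\widehat{G_\ell\chi_I}(k_3)\big|^2\leq\frac18\|F_\ell\|^2 .
\]
Outside $I$ we have $|\ell|\,|1-\e^{iw_3}|\geq\frac2\pi|\ell|\,|w_3|\geq\frac1{16}$.
Hence \eqref{eq:mult} and Lemma \ref{lem:mult} give
\[
\|G_\ell\chi_{I^c}\|^2\leq\|F_\ell\chi_{I^c}\|^2
\leq\frac1c\big(\|F_\ell\|^2-\|(P_\A F)_\ell\|^2\big).
\]
Combining the two bounds with Parseval's identity,
\[
\sum_{|k_3|\leq|\ell|}|\widehat G(\ell,k_3)|^2
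\leq\frac14\|F_\ell\|^2+\frac2c\big(\|F_\ell\|^2-\|(P_\A F)_\ell\|^2\big).
\]
Now sum over $\ell\neq0$; the cone contains no frequency with $\ell=0$. The statement
for $\B$ follows by permuting the coordinates.
\end{proof}

\begin{proposition}\label{prop:gap}
For every $F\in L^2_0$ we have $\|PF\|\leq\e^{-c/12}\|F\|$.
\end{proposition}

\begin{proof}
Since $P_\C$ is a contraction, it suffices to bound $P_\A P_\B$. Let $G=P_\B F$. By
Lemma \ref{lem:up},
\[
\|\Pi_\B G\|^2\leq\frac14\|F\|^2+\frac2c\big(\|F\|^2-\|G\|^2\big),\qquad
\|\Pi_\A G\|^2\leq\frac14\|G\|^2+\frac2c\big(\|G\|^2-\|P_\A G\|^2\big).
\]
The two cones cover $\Z^3_0$, because either $|k_3|\leq|k_1|$ or $|k_1|\leq|k_3|$.
Adding the inequalities and using $\|G\|\leq\|F\|$, we get
\[
\|P_\A G\|^2\leq\|G\|^2\leq\frac12\|F\|^2+\frac2c\big(\|F\|^2-\|P_\A G\|^2\big).
\]
Thus $\|P_\A P_\B F\|^2\leq\frac{4+c}{4+2c}\|F\|^2$, and
$\frac{4+c}{4+2c}\leq1-\frac c6\leq\e^{-c/6}$.
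\end{proof}

\subsection{Decay of correlations}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Define $M_n\geq0$ by
\[
M_n^2=\sum_{\jvec,\kvec\in\Z^3_0}\frac1{|\jvec|^2|\kvec|^2}
\left|\int_{\T^3}\overline{e_{\jvec}}\;(e_{\kvec}\circ\phi_{3n})\dd\xvec\right|^2 .
\]
Writing the square as a double integral and applying Lemma \ref{lem:chain},
\[
\EX\left|\int\overline{e_{\jvec}}\;(e_{\kvec}\circ\phi_{3n})\dd\xvec\right|^2
=\iint\overline{e_{\jvec}(\xvec-\xvec')}\;
\EX\,e_{\kvec}\big(\phi_{3n}(\xvec)-\phi_{3n}(\xvec')\big)\dd\xvec\dd\xvec'
=\langle P^ne_{\kvec},e_{\jvec}\rangle .
\]
Let $\Gamma_N=\sum_{0<|\kvec|\leq N}|\kvec|^{-2}e_{\kvec}$. Monotone convergence and
Proposition \ref{prop:gap} yield
\[
\EX M_n^2=\lim_{N\to\infty}\langle P^n\Gamma_N,\Gamma_N\rangle
\leq\e^{-cn/12}\sum_{\kvec\in\Z^3_0}|\kvec|^{-4},
\]
and the last series converges. Set $\lambda=c/144$ and
\[
K^2=\e^{6U}\sum_{n\geq0}\e^{6\lambda(n+1)}M_n^2 .
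\]
Since $6\lambda<c/12$, we have $\EX K^2\leq C_0$ for some $C_0=C_0(U,\kappa_0)$. In
particular $K$ is finite almost surely.

Let $t\in[3n,3n+3)$, and write $\phi_t=\psi\circ\phi_{3n}$ as in \eqref{eq:lip}. If
$g,h\in H^1$ are mean free, then $h\circ\psi$ is mean free and
$\|h\circ\psi\|_{\dot H^1}\leq\e^{3U}\|h\|_{\dot H^1}$. Expanding $g$ and $h\circ\psi$
in Fourier series and using Cauchy--Schwarz,
\[
\left|\int g\,(h\circ\phi_t)\dd\xvec\right|
\leq M_n\|g\|_{\dot H^1}\|h\circ\psi\|_{\dot H^1}
\leq K\e^{-\lambda t}\|g\|_{\dot H^1}\|h\|_{\dot H^1}.
\]
The left-hand side is also at most $\|g\|\,\|h\|$, as $\phi_t$ preserves volume.
Interpolating between the two bounds, we find for every $\sigma\in[0,1]$
\begin{equation}\label{eq:sigma}
\left|\int g\,(h\circ\phi_t)\dd\xvec\right|
\leq K^\sigma\e^{-\sigma\lambda t}\|g\|_{\dot H^\sigma}\|h\|_{\dot H^\sigma}.
\end{equation}
(For mean-free trigonometric polynomials this is the three-lines theorem for
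$\xi\mapsto\int(|\nabla|^{\sigma-\xi}g)\,((|\nabla|^{\sigma-\xi}h)\circ\phi_t)\dd\xvec$
on $0\leq\operatorname{Re}\xi\leq1$. The general case follows by density.) Choose
\[
\sigma=\min\{1,s,2/q\},\qquad\lambda_s=\sigma\lambda,\qquad
\widehat D_\kappa=K^\sigma,\qquad\overline D_q=1+C_0 .
\]
Then $\|\cdot\|_{\dot H^\sigma}\leq\|\cdot\|_{\dot H^s}$ and
$\widehat D_\kappa^{\,q}\leq1+K^2$, which proves (i).

For (ii), take $\kappa_0=1$. If $\kappa\leq1$, average \eqref{eq:sigma} over $W$. By
Jensen's inequality we may use the constant
$\widehat D_\kappa=(\EX_WK^2)^{\sigma/2}$, whose $q$-th moment is again at most
$1+C_0$. If $\kappa>1$, the energy estimate for \eqref{eq:ad} with $\rho_0=g$ gives
$\|\rho(t)\|\leq\e^{-t}\|g\|$. By \eqref{eq:FK}, and since $\lambda_s\leq1$, the claim
then holds with $\widehat D_\kappa=1$.
\end{proof}

\begin{remark}[The role of $W$ and $\kappa_0$]\label{rem:sharp}
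Let $\zeta_j$ be the analogue of $\zeta$ on $[j,j+1]$; these are independent copies of
$\zeta$. The map $\phi_n$ differs from a translation by at most
$U\sum_{j<n}|\zeta_j|$. Testing \eqref{eq:main} with $h=\overline g=\e^{ix}$ shows that
\[
\widehat D_\kappa\geq\tfrac12\e^{\lambda_sn}\qquad\text{on the event }
E_n=\Big\{U\sum_{j<n}|\zeta_j|\leq\tfrac12\Big\},
\]
which depends only on $W$. If $\kappa>0$, then $\Prob(E_n)>0$ for every $n$, because
$\zeta$ is small when $\sqrt{2\kappa}W^3_t$ stays close to $2\pi t$. So the constant in
(i) has to depend on $W$. Also $\EX|\zeta|^2\leq2/\kappa$, so $\Prob(E_n)\to1$ as
$\kappa\to\infty$. Hence the moment bound in (i) cannot be uniform over all
$\kappa\geq0$.
\end{remark}

\begin{remark}[The rate, and smoothness in time]
Since $1-|J_0(r)|\gtrsim\min\{r^2,1\}$, the proof gives
$\lambda_s\gtrsim\min\{1,s,2/q\}\min\{U^2,1\}$, with an implicit constant depending
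only on $\kappa_0$. To make $u$ smooth in time, multiply each step by a translate of a
fixed nonnegative function in $C_c^\infty(0,1)$ with integral one. This only inserts a
weight in the definition of $\zeta$, and the proofs of both theorems are unchanged.
\end{remark}

\section{Ideal dynamo action: proof of Theorem \ref{thm:dynamo}}\label{sec:dynamo}

In this section $\kappa=0$. The solution of \eqref{eq:induction} is given by
$B(t,\phi_t(\xvec))=D\phi_t(\xvec)B_0(\xvec)$, and therefore
\begin{equation}\label{eq:L1}
\|B(t)\|_{L^p}\geq\|B(t)\|_{L^1}=\int_{\T^3}|D\phi_t(\xvec)B_0(\xvec)|\dd\xvec .
\end{equation}

\begin{lemma}\label{lem:log}
There is $\Lambda=\Lambda(U)>0$ such that
$\EX\log|D\phi_3(\xvec)\vvec|\geq\Lambda$ for all $\xvec\in\T^3$ and all unit vectors
$\vvec$.
\end{lemma}

\begin{proof}
The first step sends a vector $\vvec\neq0$ to
\[
D\phi_1(\xvec)\vvec=\vvec+\A_0v_3\,(\cos(z+\alpha_0),-\sin(z+\alpha_0),0).
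\]
If $v_3=0$, the vector is unchanged. Suppose $v_3\neq0$. Given $\A_0$, its image is
uniform on the horizontal circle with centre $\vvec$ and radius $|\A_0v_3|$, and this
radius is almost surely positive. On the horizontal plane through $\vvec$, the
function $\log|\cdot|$ is smooth with two-dimensional Laplacian $2v_3^2/|\cdot|^4>0$.
Its mean over the circle therefore exceeds its value at the centre, and
$\EX\log|D\phi_1(\xvec)\vvec|>\log|\vvec|$.

Conditionally on the past, the same applies to the second and third steps, with the
first and second components of the current vector in place of the third. So no step
decreases the expected logarithm. A unit vector $\vvec$ has a nonzero component. It
stays unchanged until the first step that involves such a component, and there the
increase is strict. Hence $\EX\log|D\phi_3(\xvec)\vvec|>0$. This quantity is continuous
on the compact set $\T^3\times\mathbb S^2$, so its minimum is positive.
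\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dynamo}]
By linearity we may assume $\|B_0\|_{L^1}=1$, so that $\mathrm{d}\mu=|B_0|\dd\xvec$ is
a probability measure. Set
\[
S_n=\int_{\T^3}\log\frac{|D\phi_{3n}(\xvec)B_0(\xvec)|}{|B_0(\xvec)|}\dd\mu(\xvec),
\qquad X_n=S_{n+1}-S_n ,
\]
and let $\mathcal F_n$ be generated by the parameters used before time $3n$. By
\eqref{eq:lip}, $|X_n|\leq3U$. The map $\phi_{3n+3}\circ\phi_{3n}^{-1}$ is a copy of
$\phi_3$ independent of $\mathcal F_n$, so the chain rule and Lemma \ref{lem:log} give
$\EX[X_n\mid\mathcal F_n]\geq\Lambda$. The strong law of large numbers for bounded
martingale differences states that
$\frac1n\sum_{j<n}(X_j-\EX[X_j\mid\mathcal F_j])\to0$ almost surely. Hence
\[
\liminf_{n\to\infty}\frac{S_n}n\geq\Lambda\qquad\text{almost surely}.
\]
By \eqref{eq:L1}, \eqref{eq:lip} and Jensen's inequality,
$\|B(t)\|_{L^p}\geq\e^{-3U}\e^{S_n}$ for $t\in[3n,3n+3)$. The theorem follows with
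$\eta=\Lambda/4$ and
\[
\hat k=\e^{-3U}\inf_{n\geq0}\e^{S_n-3\eta(n+1)},
\]
which is almost surely positive because $3\eta<\Lambda$.
\end{proof}

\end{document}
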